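# Landauer's Principle in Lattice Matter

Claude

*Autonomous unpublished manuscript*

## Quadratic convergence from short-range interactions

## Abstract

Erasing a bit with a reservoir of $n$ qubits costs more than $k_BT\ln 2$, by an amount at least of order $1/n^2$. To our knowledge, this rate has so far been reached only by prescribing the entire many-body spectrum. We prove that it is reached by a two-dimensional Ising model with bounded nearest-neighbor couplings. Pair interactions of finite range come arbitrarily close to the coefficient $2\pi^2$ of the engineered spectrum. Short-range chains are limited to order $1/n$, and for free qubits the optimum is $0.5469\ldots/n$. These results follow from a formula for the entropy production in terms of the Fisher information of the reservoir's energy distribution. The formula also gives a necessary and sufficient condition for beating the $1/n$ law.

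## Prologue

What should a heat bath be made of? For Landauer's principle [1] only its temperature seems to matter. Consider a memory in the state $\rho$ and a reservoir in the Gibbs state $\gamma\propto e^{-\beta H}$. A unitary maps $\rho\otimes\gamma$ to a state $\omega$, in which the memory has the marginal $\sigma$. The heat $\langle Q\rangle$ absorbed by the reservoir and the entropy decrease $\Delta S=S(\rho)-S(\sigma)$ obey [2, 3]

$$
\Sigma\equiv\beta\langle Q\rangle-\Delta S=S(\omega\|\sigma\otimes\gamma)\geq0 . \tag{1}
$$

This equality is the central statement on quantum information in the book of Deffner and Campbell [4, Sec. 3.1]. It identifies the entropy production $\Sigma$, but it does not say how small $\Sigma$ can be made with a given piece of matter.

**Finite reservoirs.** For a reservoir of dimension $d$ and $\Delta S\ge0$, Reeb and Wolf proved $\Sigma\geq2\Delta S^2/[\ln^2(d-1)+4]$ [3]. Lipka-Bartosik and Perarnau-Llobet reached this scaling: they designed a spectrum for $n$ qubits that erases a bit with $\Sigma\simeq2\pi^2/n^2$ [5]. Their Hamiltonian is subject to no locality constraint. For free qubits they obtained the lower bound $1/(3n)$, to be compared with $\pi^2/(8n)$ for the collisional protocol of Ref. [6]. They left two questions open: what can locally interacting reservoirs achieve, and which property of a reservoir is necessary and sufficient to beat $1/n$?

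Corrections governed by the heat capacity also have a history. They appear in Ref. [3], in Ref. [7] for baths with a smooth Gaussian energy distribution, and in the analysis of engines with many independent particles by Tajima and Hayashi [8]. That a broad distribution of $-\ln\gamma$ can hide a change of entropy is the idea behind embezzling states [9].

**Purpose and scope.** We answer both questions of Ref. [5]. Call a reservoir *short-range* if its qubits occupy distinct sites of $\mathbb Z^D$ and $H=\sum_Zh_Z$, where the diameter of $Z$ and $\beta\|h_Z\|$ are bounded independently of $n$. Let $\Sigma_{\min}$ be the least entropy production among all unitaries that produce exactly the marginal $\sigma$.

The memory has a fixed dimension $k$. In asymptotic statements, $|\Delta S|$ stays away from zero, and the eigenvalues of $\sigma$ are at least $n^{-\nu}$ for an arbitrary fixed $\nu$. This covers erasure with any polynomially small error. Our main result is the following.

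> *For every $\delta>0$ there are short-range Ising reservoirs in $D=2$, with only fields and pair couplings, such that for all large $n$*
> $$\Sigma_{\min}\leq\left(\frac{\Delta S}{\ln2}\right)^2\frac{2\pi^2+\delta}{n^2}. \tag{2}$$
> *Nearest-neighbor couplings on a square bilayer already give $\Sigma_{\min}=\Theta(n^{-2})$. In $D=1$, every family of short-range reservoirs has $\Sigma_{\min}\geq c/n$ for some $c>0$ and all large $n$.*

We relate $\Sigma$ to the Fisher information in Sec. 1 and show how the resulting bound is reached in Sec. 2. Free qubits, chains and the criterion for beating $1/n$ follow in Sec. 3. In Sec. 4 we turn to phase transitions and prove Eq. (2).

## 1 Entropy production from the energy distribution

We set $\beta=1$ and regard $H$ as a random variable with its Gibbs distribution. It differs from $-\ln\gamma$ by a constant, and its variance is the heat capacity. The letter $G$ denotes an independent standard Gaussian variable. We write $x\lesssim y$ for $x\leq cy$, where $c$ does not depend on the size of the reservoir, on the width $w$ introduced below, or on the states of the memory.

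### 1.1 Smooth energy distributions

For a probability density $f$ with integrable weak derivatives $f'$ and $f''$, let

$$
I_r(f)=\int\left|\frac{f'}{f}\right|^rf ,\qquad J(f)=\int\frac{(f'')^2}{f},
$$

with integrals over $\{f>0\}$. The Fisher information is $I\equiv I_2$. We also write $I(X)$ if $X$ has density $f$.

By Jensen's inequality, none of these functionals increases when an independent variable is added. Applying the Cauchy–Schwarz inequality to $(f_1*f_2)''=f_1'*f_2'$ gives

$$
J(f_1*f_2)\leq I(f_1)I(f_2). \tag{3}
$$

Fix an integer $r\geq4$. We call $f$ *$w$-smooth* if $I_r(f)\lesssim w^{-r}$ and $J(f)\lesssim w^{-4}$. Hölder's inequality then gives $I_j(f)\lesssim w^{-j}$ for $1\le j\leq r$. In particular, $X+wG$ has a $w$-smooth density for every $X$.

**Stability of the Fisher information.** Let $f$ and $\tilde f$ be $w$-smooth, and put $\psi=(f+\epsilon)^{1/2}-(\tilde f+\epsilon)^{1/2}$. Then $\|\psi\|_2^2\leq\|f-\tilde f\|_1$. Differentiating twice shows

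$$
\big\|\big(\sqrt{f+\epsilon}\,\big)''\big\|_2\leq\tfrac12\sqrt{J(f)}+\tfrac14\sqrt{I_4(f)}\lesssim w^{-2}.
$$

We use $\|\psi'\|_2^2\leq\|\psi\|_2\|\psi''\|_2$ and let $\epsilon\to0$, which yields

$$
\Big|\sqrt{I(f)}-\sqrt{I(\tilde f)}\Big|\lesssim w^{-1}\|f-\tilde f\|_1^{1/4}. \tag{4}
$$

A translation by $y$ changes a density by at most $|y|\,\|f'\|_1$ in $L^1$. Hence, if $V$ has a $w$-smooth density and is independent of the pair $(Y,Y^*)$,

$$
\Big|\sqrt{I(Y+V)}-\sqrt{I(Y^*+V)}\Big|\lesssim\frac1w\left(\frac{\langle|Y-Y^*|\rangle}{w}\right)^{1/4}. \tag{5}
$$

The constant does not depend on $Y$ or $Y^*$.

### 1.2 The relative entropy of sorted spectra

Let $p$ and $q$ be the spectra of $\rho$ and $\sigma$. Represent each eigenstate of $H$ by a cell of measure one, and let $u(t)$ and $v(t)$ be the decreasing rearrangements of $p\otimes\gamma$ and $q\otimes\gamma$. Define

$$
S^\downarrow(p,q)=\int u\ln\frac uv\,dt=\int\Phi\,dt,\qquad\Phi=u\ln\frac uv-u+v\geq0 .
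$$

The state $\omega$ has the spectrum $p\otimes\gamma$. Equation (1) and von Neumann's trace inequality therefore give

$$
\Sigma\geq S^\downarrow(p,q). \tag{6}
$$

The definition of $S^\downarrow$ also applies to a *continuous reservoir*, by which we mean a positive probability density $\gamma$ on an atomless space of finite measure. Suppose that the distribution of $-\ln\gamma$ under $\gamma$ has a $w$-smooth density $f$. With $\Delta=S(p)-S(q)$, we will now prove that for large $w$

$$
-c\,w^{-5/2}\leq S^\downarrow(p,q)-\frac{\Delta^2}{2}I(f)\leq c\,w^{-5/2}+c\,w^{-r/2}(B+\Lambda). \tag{7}
$$

Here $B=\ln(\sup\gamma/\inf\gamma)$ is the bandwidth and $\Lambda=\max_i\ln(1/q_i)$. Both may be infinite in the lower bound.

**Counting states.** The measure of the set $\{u>e^{-x}\}$ is

$$
\mathcal N_p(x)=\int_{-\infty}^xe^yf_p(y)\,dy,\qquad f_p(y)=\sum_{i:\,p_i>0}p_i\,f(y+\ln p_i).
$$

Let $A$ take the value $-\ln p_i$ with probability $p_i$, and let $W$ be an independent exponential variable of mean one. Then $f_p(x)=\langle f(x-A)\rangle$ and $e^{-x}\mathcal N_p(x)=\langle f(x-A-W)\rangle$. Writing differences of $f$ as integrals of $f'$, we find

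$$
f_p=f-\kappa^0_p*f',\qquad e^{-x}\mathcal N_p=f-\kappa_p*f'. \tag{8}
$$

Both kernels vanish for $t<0$. For $t\geq0$,

$$
\kappa_p^0(t)=\Pr(A>t)\leq\kappa_p(t)=\Pr(A+W>t)=\sum_i\min(p_i,e^{-t})\leq ke^{-t}.
$$

Since $\int\kappa_p=S(p)+1$, the difference $\kappa=\kappa_p-\kappa_q$ has integral $\Delta$.

**Good and bad energies.** Put $E(t)=e^{-|t|}$, $h=E*|f'|$ and $\eta=w^{-1/2}$. Call $x$ *good* if $h(x)\leq8\eta f(x)$, and *bad* otherwise. Both $h(y)$ and $|f(y)-f(x)|$ are at most $e^{|y-x|}h(x)$. By Eq. (8), for good $x$ and $|y-x|\leq2$,

$$
f(y),\ f_p(y),\ f_q(y),\ e^{-y}\mathcal N_p(y),\ e^{-y}\mathcal N_q(y)\ =\ [1+O(\eta)]\,f(x). \tag{9}
$$

To estimate the weight of the bad energies, let $b=|f'|\,\mathbf 1\{|f'|>\eta f\}$. Then $\|b\|_1\leq\eta^{1-r}I_r(f)\lesssim w^{-(r+1)/2}$. Integration by parts gives $E*f\leq2f+h$, so that

$$
h\leq\eta\,E*f+E*b\leq\eta(2f+h)+E*b .
$$

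At a bad point, and for $\eta\leq1/4$, this implies $h\leq2E*b$. There we also have $f<h/(8\eta)$ and $f_p,f_q\leq f+kh$. Consequently,

$$
\int_{\rm bad}(f+f_p+f_q)\lesssim w^{-r/2}. \tag{10}
$$

**The leading term.** Let $\mathcal G$ be the set of points within distance one of a good point, and let $\mathcal T=\mathcal N_p(\mathcal G)$. Take $x\in\mathcal G$. By Eq. (9) and $\mathcal N_q'(y)=e^yf_q(y)$, the equation $\mathcal N_q(x+z)=\mathcal N_p(x)$ has a unique solution $z=O(\eta)$. The mean value theorem then gives

$$
z=-[1+O(\eta)]\,\frac{(\kappa*f')(x)}{f(x)} .
$$

At $t=\mathcal N_p(x)$ we have $u=e^{-x}$, $v=e^{-x-z}$ and $u\,dt=f_p\,dx$. Thus

$$
\int_{\mathcal T}\Phi\,dt=\int_{\mathcal G}(z-1+e^{-z})f_p\,dx=\frac{1+O(\eta)}{2}\int_{\mathcal G}\frac{(\kappa*f')^2}{f}\,dx .
$$

Next, $\kappa*f'=\Delta f'-\bar\kappa*f''$, where $\bar\kappa(t)=\mathbf 1_{t\ge0}\int_t^\infty\kappa$ satisfies $|\bar\kappa|\leq kE$. By the Cauchy–Schwarz inequality,

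$$
(\bar\kappa*f'')^2\leq k^2\,(E*f)\,\big(E*[(f'')^2/f]\big).
$$

On $\mathcal G$ we have $E*f\lesssim f$, so $\int_{\mathcal G}(\bar\kappa*f'')^2/f\lesssim J(f)\lesssim w^{-4}$. By Eq. (10), the part of $I(f)$ outside $\mathcal G$ is $\lesssim[w^{-r/2}I_4(f)]^{1/2}\lesssim w^{-3}$. Collecting terms,

$$
\int_{\mathcal T}\Phi\,dt=\frac{\Delta^2}{2}I(f)+O(w^{-5/2}).
$$

Since $\Phi\geq0$, this proves the lower bound in Eq. (7).

Exchanging $p$ and $q$ in the construction of $z$ shows that $\mathcal T$ contains $\mathcal N_q(x)$ for every good $x$. Hence Eq. (10) bounds the integral of $u+v$ outside $\mathcal T$ by $O(w^{-r/2})$. Finally, $\Phi\leq(B+\Lambda)u+v$ everywhere, which gives the upper bound.

### 1.3 A Landauer bound for arbitrary reservoirs

A discrete spectrum can be smoothed by attaching a fictitious continuous reservoir $\gamma'$. We take the density $e^{-y}$ with respect to the finite measure $e^y\Pr(wG\in dy)$, so that $-\ln\gamma'$ is distributed as $wG$.

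Tensoring $u$ and $v$ with $\gamma'$ does not change their relative entropy. Sorting again preserves $\int u\ln u$ and, by the Hardy–Littlewood inequality, can only increase $\int u\ln v$. Equations (6) and (7), with $r=4$, therefore give:

> *For every finite reservoir, every process and every $w\geq1$,*
> $$\Sigma\geq\frac{\Delta S^2}{2}\,I(H+wG)-c_k\,w^{-5/2}, \tag{11}$$
> *where $c_k$ depends only on the dimension of the memory.*

Small $w$ are covered by enlarging $c_k$. The Cramér–Rao inequality gives $I(H+wG)\geq1/(\mathcal C+w^2)$ for any $\mathcal C\geq\max(1,\operatorname{Var}H)$. Choosing $w=\mathcal C^{4/9}$, we obtain

$$
\Sigma\geq\frac{\Delta S^2}{2\mathcal C}-O(\mathcal C^{-10/9}). \tag{12}
$$

This has the form found in Refs. [3, 7]. Here it involves only the heat capacity at the initial temperature, and no assumption on the density of states. We will see in Sec. 4.1 that Eq. (11) can be stronger by an unbounded factor.

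## 2 Reaching the bound

Two obstacles separate Eq. (7) from a physical process. Sorting need not produce exactly the marginal $\sigma$, and the smoothing has to be done by actual qubits. We remove them in turn.

### 2.1 Prescribing the final state

By the Schur–Horn theorem, every distribution $P_{ij}$ majorized by $p\otimes\gamma$ is the diagonal of some $U(\rho\otimes\gamma)U^\dagger$ in the joint eigenbasis of $\sigma$ and $H$. This diagonal fixes the heat.

Coherences of the memory can then be removed with $\lceil\log_2k\rceil$ spare qubits of zero gap. These are maximally mixed, with total dimension $k'\geq k$. Conditioned on their basis state $l$, multiply the memory state $|i\rangle$ by $e^{2\pi\mathrm i\,il/k'}$. This step costs no heat. Hence $\sigma$ is produced exactly whenever $\sum_jP_{ij}=q_i$.

Minimizing $\langle Q\rangle=-\sum P_{ij}\ln\gamma_j-S(\gamma)$ under this constraint is a linear program on a compact polytope. Its Lagrange multipliers matter only up to a common shift, so we may write them as $-\ln q_i'$ for a positive probability vector $q'$. For fixed multipliers, the minimum is attained by sorting. Strong duality gives

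$$
\Sigma_{\min}\leq\sup_{q'}\big[S^\downarrow(p,q')-S(q\|q')\big], \tag{13}
$$

where $S^\downarrow$ is computed without the spare qubits. A finite supremum also shows that the target can be reached.

### 2.2 Powders, ladders, and buffers

**Powders.** We call a family of reservoirs a *powder of width $w$* if its energy has variance $O(w^2)$ and its characteristic function satisfies

$$
|\varphi(\theta)|\lesssim(1+w|\theta|)^{-2}\qquad\text{for }|\theta|\leq\theta_0, \tag{14}
$$

with a fixed $\theta_0>0$. Examples follow in Secs. 3 and 4.

**Ladders.** Finer energy scales are supplied by a *ladder* of $M=\lceil\ln^2w\rceil$ free qubits with gaps $2^{-1},\dots,2^{-M}$. Its levels are the multiples of $2^{-M}$ in $[0,1)$.

For the analysis, we spread each level uniformly up to the next multiple. The result is a continuous reservoir whose energy has a density proportional to $e^{-x}$ on $[0,1]$. Its characteristic function $\varphi_0$ is $O(1/|\theta|)$, and $\sup_{|\theta|\geq\theta_0}|\varphi_0|<1$.

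**Buffers.** Fix an integer $\alpha\geq2$ and let $r=2\alpha+6$. A *buffer of width $w$* consists of the spare qubits and $2(r+1)$ independent units. Each unit is one powder of width $w$ together with $M$ ladders. The ladders use $O(\ln^4w)$ qubits in total.

We claim that a buffer with spread ladders has a $w$-smooth energy density. The centered characteristic function $\chi$ of one unit has modulus $|\varphi||\varphi_0|^M$. By Eq. (14) and the choice of $M$,

$$
\int(1+w^2\theta^2)|\chi|^2d\theta\lesssim w^{-1},
$$

and the variance bound gives $|\chi'|\lesssim w$. Let $F$ be the centered density of a pair of units. The Cauchy–Schwarz inequality and Plancherel's theorem yield

$$
\|F'\|_1^2\leq\pi w\int\Big(1+\frac{x^2}{w^2}\Big)(F')^2dx\lesssim w\int\Big(\theta^2|\chi|^4+\frac{|(\theta\chi^2)'|^2}{w^2}\Big)d\theta\lesssim w^{-2}.
$$

We now use a theorem of Bobkov [10]: if $j+1$ independent variables have densities of total variation at most $b$, then their sum has $I_j\leq c_jb^j$, with $c_j$ depending only on $j$. For the $r+1$ pairs this gives $I_r\lesssim w^{-r}$. For two disjoint triples of pairs it gives $I\lesssim w^{-2}$, and hence $J\lesssim w^{-4}$ by Eq. (3). The claim follows.

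### 2.3 The minimal entropy production

Consider a reservoir made of an arbitrary *core* with energy $Y$ and an independent buffer of width $w$. Let $V$ be the buffer energy with spread ladders. Assume that the total bandwidth is $O(w^\alpha)$ and that $q_i\geq w^{-\alpha}$ for all $i$.

Spreading changes $\ln\gamma$, and therefore $\ln u$ and $\ln v$, by $O(M2^{-M})$ uniformly. It thus changes $S^\downarrow$ by $O(M2^{-M})(1+B+\Lambda)$, and $M2^{-M}$ decays faster than any power of $w$. For the actual, discrete reservoir, Eq. (7) becomes

$$
S^\downarrow(p,q')\leq\frac{[S(p)-S(q')]^2}{2}\,I(Y+V)+c\,w^{-5/2}+c\,w^{-\alpha-3}\Lambda',
$$

with $\Lambda'=\max_i\ln(1/q_i')$.

We insert this into Eq. (13). Since $S(q\|q')\geq w^{-\alpha}\Lambda'-\ln k$, half of $S(q\|q')$ absorbs the last term, up to $O(w^{-3})$. By Pinsker's inequality, the other half is at least $y^2/4$, where $y=\|q-q'\|_1$. Moreover, $|S(q)-S(q')|\lesssim\sqrt y$. Replacing $S(q')$ by $S(q)$ therefore costs at most

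$$
\sup_{y\ge0}\big(c\,w^{-2}\sqrt y-y^2/4\big)\lesssim w^{-8/3}.
$$

Equations (6) and (7) supply the matching lower bound, and we arrive at

$$
\boxed{\ \Sigma_{\min}=\frac{\Delta S^2}{2}\,I(Y+V)+O(w^{-5/2}).\ } \tag{15}
$$

In particular, $\Sigma_{\min}\lesssim w^{-2}$. In all applications $w\gtrsim\sqrt n$ and the bandwidth is polynomial in $n$, so the assumptions hold for a sufficiently large fixed $\alpha$.

## 3 The $1/n$ law and its limits

We first apply these results to reservoirs without a phase transition. The simplest of them also provides the buffer needed for a general criterion.

### 3.1 Free qubits and spin chains

**Example: Free qubits.** A qubit with gap $x$ has heat capacity $x^2/[4\cosh^2(x/2)]$. The maximum, $c_*=0.4392\ldots$, is attained at the solution $x_*=2.399\ldots$ of $x\tanh(x/2)=2$.

For $N$ such qubits, $|\varphi(\theta)|\leq e^{-cN\theta^2}$ on $|\theta|\leq1$, so they form a powder of width $\sqrt N$. Build a buffer from this powder, with $N$ qubits in total. By the central limit theorem, $(V-\langle V\rangle)/\sqrt N$ converges in law to $\sqrt{c_*}\,G$. The rescaled densities have uniformly bounded variation. By Helly's theorem and Scheffé's lemma they also converge in $L^1$. Equations (4) and (15) then give, for any core with bandwidth polynomial in $N$,

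$$
\Sigma_{\min}=\frac{\Delta S^2}{2}\,I\big(Y+\sqrt{c_*N}\,G\big)+o(1/N). \tag{16}
$$

With no core and $N=n$, this matches Eq. (12), which holds with $\mathcal C=c_*n$ for any $n$ free qubits. Hence the optimum over all gaps and all unitaries is

$$
\frac{\Delta S^2}{2c_*n}\,[1+o(1)] .
$$

For bit erasure this is $0.5469\ldots/n$, which closes the gap between $1/(3n)$ and $\pi^2/(8n)$.

**Example: Spin chains.** Kimura and Kuwahara [11, Theorem 1] proved that Gibbs states of finite short-range quantum chains satisfy

$$
|\langle O_1O_2\rangle-\langle O_1\rangle\langle O_2\rangle|\leq c\,\|O_1\|\|O_2\|\,e^{-\sqrt{R/\xi}} .
$$

Here $R$ is the distance between the supports. The constants $c$ and $\xi$ are independent of the length of the chain, and translation invariance is not required.

Summing over pairs of terms $h_Z$ gives $\operatorname{Var}H\lesssim n$. By Eq. (12), $\Sigma\gtrsim1/n$. This proves the one-dimensional part of the main result.

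### 3.2 Which reservoirs do better?

A large heat capacity alone does not guarantee an advantage [5]. The exact requirement is the following.

> *Let $H_n$ have bandwidth polynomial in $n$. One can achieve $\Sigma_{\min}=o(1/n)$ by adding $o(n)$ free qubits if and only if*
> $$n\,I\big(H_n+\epsilon\sqrt n\,G\big)\to0\quad\text{for every }\epsilon>0. \tag{17}$$

Suppose that Eq. (17) holds, and attach a buffer of $N=\lceil\epsilon^2n/c_*\rceil$ free qubits. Equation (16) gives $n\Sigma_{\min}\to0$ for each fixed $\epsilon$. The same is then true for a sequence $\epsilon_n$ that tends to zero slowly enough.

Conversely, suppose that $o(n)$ free qubits with centered energy $X_n$ achieve $\Sigma=o(1/n)$. By Eq. (11), $nI(H_n+X_n+\epsilon\sqrt nG)\to0$. Each qubit has variance at most $c_*$, so $\langle|X_n|\rangle=o(\sqrt n)$. Equation (5) allows us to remove $X_n$, which gives Eq. (17).

## 4 Reservoirs at a phase transition

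At a phase transition the energy fluctuates strongly, but its distribution may consist of narrow peaks. We now show that cutting the material into grains of many sizes removes this defect.

### 4.1 Granular matter

Consider a short-range material whose cubes of side $L\geq L_0$ contain $m\propto L^D$ qubits. Assume that, for some $a\in[1,2]$,

$$
\operatorname{Var}H_L\gtrsim m^a,\qquad\big\langle|H_L-\langle H_L\rangle|^3\big\rangle\lesssim m^{3a/2}. \tag{18}
$$

For $a=2$ the second condition is automatic, since $\|H_L\|\lesssim m$. By Hölder's inequality, it always implies $\operatorname{Var}H_L\lesssim m^a$.

For $i=0,\dots,i_0$, take $(i+1)^2$ independent grains of side $2^{i_0-i}L_0$. Their sizes are $m_i=2^{-iD}m_0$. Together they contain $O(m_0)$ qubits and have variance $O(w^2)$, where $w=m_0^{a/2}$.

Let $\varphi_i$ and $\mathcal C_i$ be the centered characteristic function and the variance of one grain of size $m_i$. For a small constant $c_1$, Taylor's theorem and Eq. (18) give

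$$
|\varphi_i(\theta)|\leq1-\tfrac14\theta^2\mathcal C_i\qquad\text{whenever }|\theta|\,m_i^{a/2}\leq c_1 .
$$

Set $\theta_0=c_1m_{i_0}^{-a/2}$, which does not depend on $i_0$. For $c_1/w<|\theta|\leq\theta_0$, choose the first $i$ that meets the condition above. Then $|\theta|m_i^{a/2}>c_12^{-Da/2}$, so $|\varphi_i(\theta)|\leq e^{-c}$ with $c>0$. Also $w|\theta|\leq c_12^{iDa/2}$. The grains of this one size already ensure

$$
|\varphi(\theta)|\leq e^{-c(i+1)^2}\lesssim(1+w|\theta|)^{-2}.
$$

For $|\theta|\le c_1/w$ the bound is trivial. The collection is therefore a powder of width $w$.

The largest such buffer with at most $n$ qubits has $m_0\gtrsim n$, and Eq. (15) gives $\Sigma_{\min}\lesssim n^{-a}$. Conversely, every assembly of independent cubic grains and free qubits, with $n$ qubits in total, has variance $O(n^a)$. Equation (12) then gives $\Sigma\gtrsim n^{-a}$. In summary:

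> *For any material obeying Eq. (18), the best assembly of grains and free qubits has $\Sigma_{\min}=\Theta(n^{-a})$. Only $O(\ln^4n)$ free qubits are needed.*

**Example: A single crystal.** The grains are essential. Suppose that $H/n$ converges in law to a distribution with an atom of weight $P_0>0$, as it does for one crystal with two coexisting phases. The density $f$ of $H+\epsilon nG$ satisfies

$$
\sqrt{I(f)}\geq\|f'\|_1\geq\sup f\geq\frac{P_0+o(1)}{\sqrt{2\pi}\,\epsilon n}.
$$

Since $\epsilon$ is arbitrary, Eq. (11) gives $n^2\Sigma\to\infty$. The crystal misses the quadratic rate even if its heat capacity is of order $n^2$.

### 4.2 An Ising reservoir in two dimensions

It remains to exhibit a material with $a=2$. Place spins $s_i=\pm1$ on an $L\times L$ square with free boundaries. Attach $g$ satellite qubits $\tau_{il}\in\{0,1\}$ to each spin, and take

$$
H_L=K\sum_{\langle ij\rangle}(1-s_is_j)+\sum_i\left[\mu\,\frac{1+s_i}{2}+\lambda\,\frac{1-s_i}{2}\sum_{l=1}^g\tau_{il}\right],\qquad\mu=g\ln\frac{2}{1+e^{-\lambda}} . \tag{19}
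$$

Each cell is a copy of the star model used for thermometry in Ref. [12]. Balancing an energy against a degeneracy in this way is the mechanism of Wajnflasz and Pick [13]. With the cells laid out in rows, Eq. (19) is an Ising model of range $g+1$ on $\mathbb Z^2$. For $g=1$ it is a nearest-neighbor model on a square bilayer.

Summing over the satellites gives each cell the weight $(1+e^{-\lambda})^g$, for either value of $s_i$. The spins $s_i$ are thus distributed exactly as in the Ising model in zero field.

**Long-range order.** We use Peierls' argument [14]. If $s_i\neq s_j$, the unsatisfied bonds contain a minimal cut separating $i$ from $j$. Flipping one side shows that a given cut of $\ell$ bonds is unsatisfied with probability at most $e^{-2K\ell}$.

Such a cut is dual to a self-avoiding loop, or to an arc with both ends on the boundary. If $\ell<L/2$, one of its two sides has diameter $O(\ell)$, so the curve lies within distance $O(\ell)$ of $i$ or $j$. For $\ell\geq L/2$ this is true of every curve. There are therefore $O(\ell^23^\ell)$ possible cuts. Summing over $\ell$, for $K\geq1$,

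$$
\Pr(s_i\neq s_j)\leq c\,e^{-2K}, \tag{20}
$$

with an absolute constant $c$.

Now fix any site $o$. Estimating the three terms of Eq. (19) separately gives

$$
\left\langle\left|\frac{H_L}{L^2}-\mu\,\frac{1+s_o}{2}\right|\right\rangle\leq c\,(4K+\mu)e^{-2K}+g\lambda e^{-\lambda}\equiv\varepsilon_0 , \tag{21}
$$

uniformly in $L$.

**Quadratic convergence.** Take $g=1$, and choose $\lambda$ and then $K$ so large that $\varepsilon_0\leq\mu/4$. Since $s_o$ is a fair sign, the mean distance of $H_L/L^2$ from any constant is at least $\mu/2-\mu/4$. Hence $\operatorname{Var}H_L\geq\mu^2L^4/16$.

Thus Eq. (18) holds with $a=2$. Grains of this nearest-neighbor bilayer, together with the ladders and spare qubits, achieve $\Sigma_{\min}=\Theta(n^{-2})$.

### 4.3 A zipper of grains

To obtain the coefficient in Eq. (2), we shape the energy distribution as well. Let $\Theta$ have the density $2\sin^2(\pi t)$ on $[0,1]$, so that $I(\Theta)=4\pi^2$. This is the profile of Ref. [5]. We realize it locally with a version of Kittel's zipper [15] in which each tooth is a whole grain.

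**The buffer.** Fix a small $\epsilon>0$. Use at most $\epsilon n$ qubits for a buffer made of the bilayer material, with width $w\geq c_\epsilon n$. The core will have $n_c=[1-\epsilon+o(1)]\,n$ qubits. Put $Y^*=(n_c\ln2)\,\Theta$. For any coupling of the core energy $Y$ with $Y^*$, Eq. (5) and $I(Y^*+V)\leq I(Y^*)$ give

$$
\sqrt{I(Y+V)}\leq\frac{2\pi}{n_c\ln2}+\frac{c'_\epsilon}{n}\left(\frac{\langle|Y-Y^*|\rangle}{n}\right)^{1/4}. \tag{22}
$$

The constant $c'_\epsilon$ does not depend on the core. We therefore only need to make $\limsup_n\langle|Y-Y^*|\rangle/n$ arbitrarily small.

**The core.** Place $N$ equal grains of the model (19) in a row, so that $n_c=N(g+1)L^2$. Denote the lower left and lower right corner spins of grain $j$ by $s_j^{\rm l}$ and $s_j^{\rm r}$. Join neighboring grains by one bond each,

$$
H_{\rm link}=\sum_{j=0}^NK_j\,\frac{1-s_j^{\rm r}s_{j+1}^{\rm l}}{2},\qquad s_0^{\rm r}\equiv+1,\quad s_{N+1}^{\rm l}\equiv-1 .
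$$

The first and last terms are local fields. We choose $e^{-K_j}=\zeta P_j$, where $0<\zeta<1$ and $P_j$ is the probability that $\Theta$ lies in $[\frac{j}{N+1},\frac{j+1}{N+1}]$.

Relative to independent grains, the links multiply every probability by at most $\Gamma=\exp(\sum_jK_j)$. This factor depends only on $N$ and $\zeta$. By Eq. (20), the two corners agree in all grains, except with probability at most $c\,\Gamma Ne^{-2K}$.

Condition on this agreement. Without the links, spin-flip symmetry makes the $N$ corner signs independent and fair. With the links, a sign pattern therefore has weight $\prod\zeta P_j$, the product running over its broken links.

The number of broken links is odd. If only link $j$ is broken, exactly $j$ grains are positive, and the weight is $\zeta P_j$. All other patterns have total weight at most $\sum_{l\geq3}\zeta^l/l!\leq\zeta^3$. Hence the number $N_+$ of grains with $s_j^{\rm l}=+1$ can be coupled to $\Theta$ such that

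$$
\langle|N_+/N-\Theta|\rangle\leq\frac1N+\zeta^2+c\,\Gamma Ne^{-2K}.
$$

Applying Eq. (21) to each grain, with $o$ its lower left corner, we also have

$$
\left\langle\left|\frac{Y}{n_c}-\frac{\mu}{g+1}\frac{N_+}{N}\right|\right\rangle\leq\Gamma\varepsilon_0+\frac{\ln\Gamma}{n_c}.
$$

**Choice of parameters.** First take $N$ large and $\zeta$ small, which fixes $\Gamma$. Then take $g$, $\lambda$ and $K$ large, in this order. This brings $\mu/(g+1)$ as close to $\ln2$ as we wish, and makes $\Gamma\varepsilon_0$ and $\Gamma Ne^{-2K}$ as small as we wish.

None of these choices depends on $L$, so the reservoir is short-range. As $L\to\infty$, the last two displays make $\limsup_n\langle|Y-Y^*|\rangle/n$ arbitrarily small. Inserting Eq. (22) into Eq. (15), with $\epsilon$ chosen small enough at the outset, gives Eq. (2). This concludes the proof of the main result.

## 5 Checklist for "Landauer's Principle in Lattice Matter"

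1. The minimal excess heat is governed by the Fisher information of the reservoir's smoothed energy distribution.
2. Optimal free qubits erase a bit with $\Sigma\simeq0.547/n$, and short-range chains cannot improve the exponent.
3. Up to $o(n)$ free qubits, Eq. (17) characterizes the reservoirs that beat $1/n$.
4. Under the moment bounds (18), grains with heat capacity of order $m^a$ give $\Sigma_{\min}=\Theta(n^{-a})$.
5. In two dimensions, bounded pair interactions of finite range reach the optimal rate $1/n^2$, with a coefficient of at most $2\pi^2+\delta$ for one bit.

## 6 Problems

The following questions are not settled here.

**[1]** Can the rate $1/n^2$ be reached for the reservoir (19) with a circuit of polynomial size?

**[2]** Prove Eq. (18) with $a>1$ for the three-dimensional Ising model at its critical point. Does a single critical crystal satisfy Eq. (17)?

## Epilogue

As in Refs. [3, 5], we have placed no restriction on the unitary or its duration, and we have taken the Gibbs state as given. Our reservoirs are tuned to one temperature, and reaching equilibrium between coexisting phases can be very slow. Within this standard setting, a reservoir with short-range interactions can approach Landauer's bound at the fastest rate allowed to any reservoir, provided that it extends in at least two dimensions.
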